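\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\newcounter{counter}
\newtheorem{theorem}[counter]{Theorem}
\newtheorem{lemma}[counter]{Lemma}
\newtheorem{corollary}[counter]{Corollary}
\newtheorem{proposition}[counter]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[counter]{Definition}

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Bim}{\mathrm{Bim}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
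\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\tob}{\widetilde{\mathrm{ob}}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\title[The anomalies of UHF algebras]{The anomalies of UHF algebras and strongly self-absorbing C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every countable group $G$, we determine which classes in $H^3(G,\T)$ arise from homomorphisms $G\to\Out(A)$ when $A$ is a UHF algebra or a strongly self-absorbing C$^*$-algebra satisfying the UCT. In particular, the obstruction of Evington and Gir\'on Pacheco is the only one for UHF algebras. This proves three conjectures of Izumi, without the finiteness hypotheses that he proposed. We also characterise the classifiable C$^*$-algebras on which all classes of a given order are realised by actions that are trivial on $K$-theory.
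\end{abstract}
\maketitle

\section*{Introduction}
\renewcommand*{\thecounter}{\Alph{counter}}

A homomorphism from a group $G$ to the outer automorphism group of a factor has a lifting obstruction in $H^3(G,\T)$. On the hyperfinite II$_1$ factor this class is unconstrained. Connes realised every class for finite cyclic groups (\cite{Co77}), and Vaughan Jones did so for all countable groups (\cite{VJ79}).

We study the same realisation problem for \emph{classifiable} C$^*$-algebras, meaning those that are unital, simple, separable, nuclear, $\Z$-stable and satisfy the universal coefficient theorem (UCT). We use the language of \emph{$\omega$-anomalous actions} (\cite{CJ21}), which are lifts of homomorphisms $G\to\Out(A)$ with obstruction cocycle $\omega\in Z^3(G,\T)$; see Definition~\ref{def:action}.

Evington and Gir\'on Pacheco discovered that $K$-theory constrains $\omega$ (\cite{EGP}). On the Jiang--Su algebra $\Z$, the class $[\omega]$ must vanish. If $[\omega]$ has finite order $r$ and occurs on a UHF algebra with supernatural number $\mathfrak n$, then $r^\infty$ divides $\mathfrak n$. In the other direction, they realised every class of a finite group $G$ on $\M_{|G|^\infty}$. Izumi then found an obstruction that also applies to purely infinite algebras: $[\omega]$ lifts to a class $\tob\in H^3(G,K_0^\#(A))$, where $K_0^\#(A)$ is an extension of $\T$ by $K_0(A)$ (\cite{Iz}; see also \cite{GP23}).

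Izumi conjectured that there are no further obstructions on UHF algebras of infinite type, or on their tensor products with $\OO_\infty$ (\cite[Conjectures 2.9, 2.10 and 3.7]{Iz}). The first conjecture asks that every class of finite order $r$ of a countable group be realised on $\M_{r^\infty}$. He verified it for finite abelian groups and left it open for general finite groups. The other two conjectures assume a finiteness condition on the cohomology of $G$; the case $G=\z^n$ is treated in \cite{Iz}. Since then, Kitamura has solved the realisation problem for finite cyclic groups on Cuntz algebras (\cite{Kit}), and Gir\'on Pacheco and Szab\'o have solved it for Rokhlin actions of finite groups on Kirchberg algebras (\cite{GPS}). Izumi's conjectures are among the stated aims of the homotopy theoretic programme of Pennig and Tridimas (\cite{PT}), which builds on \cite{GPIP}.

We prove all three conjectures, for all countable groups. A cocycle $\omega$ induces a character of $H_3(G,\z)$, whose image $\Per(\omega)\subseteq\T$ we call the group of \emph{periods} of $\omega$. For a set of primes $\PP$, let $\mu_\PP$ be the group of roots of unity whose orders are products of primes in $\PP$, and let $\M_\PP=\bigotimes_{p\in\PP}\M_{p^\infty}$, with $\M_\emptyset=\C$.

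\begin{theorem}\label{thm:UHF}
Let $G$ be a countable group and $\omega\in Z^3(G,\T)$. Let $A$ be a UHF algebra with supernatural number $\mathfrak n$, and let $\PP$ be the set of primes $p$ such that $p^\infty$ divides $\mathfrak n$. Then $G$ has an $\omega$-anomalous action on $A$ if and only if $\Per(\omega)\subseteq\mu_\PP$.

In particular, a class of finite order $r$ is realised on $A$ if and only if $r^\infty$ divides $\mathfrak n$.
\end{theorem}

The necessity of the condition follows from the method of \cite{EGP}; the existence statement is new. It includes classes of infinite order. For example, the group $G=\z[1/p]/\z$ has $H_3(G,\z)\cong\z[1/p]/\z$, so $H^3(G,\T)$ is the group of $p$-adic integers, and all of its elements are realised on $\M_{p^\infty}$.

\begin{theorem}\label{thm:Oinfty}
Let $G$ be a countable group, $\PP$ a possibly empty set of primes, and $D=\M_\PP\otimes\OO_\infty$. Every class in $H^3(G,K_0^\#(D))$ is the invariant $\tob$ of an anomalous action on $D$.

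Consequently, $G$ has an $\omega$-anomalous action on $D$ if and only if $\omega$ is cohomologous to $\xi\cdot e^{2\pi i\eta}$ for some $\xi\in Z^3(G,\mu_\PP)$ and $\eta\in Z^3(G,\R)$.
\end{theorem}

The only other strongly self-absorbing C$^*$-algebras satisfying the UCT are $\Z$ and $\OO_2$ (\cite{TW07,TWW17}). Only the trivial class occurs on the first (\cite[Theorem A]{EGP}), and every class occurs on the second (\cite[Theorem 2.4]{Iz}). Theorems \ref{thm:UHF} and \ref{thm:Oinfty} therefore complete the solution of the realisation problem for this family.

On a general classifiable C$^*$-algebra, we do not have a criterion for an individual pair $(G,\omega)$. However, we can say exactly when all classes of a given order occur. Call an anomalous action \emph{$K$-trivial} if its automorphisms act trivially on $K_0$ and $K_1$, and write $\mathcal Q$ for the universal UHF algebra.

\begin{theorem}\label{thm:classifiable}
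Let $A$ be a classifiable C$^*$-algebra and let $n\geq2$.
\begin{enumerate}[\upshape(i)]
\item There is a $K$-trivial $\omega$-anomalous action on $A$ for every countable group $G$ and every $\omega\in Z^3(G,\T)$ with $n[\omega]=0$ if and only if $A\cong A\otimes\M_{n^\infty}$.
\item There is a $K$-trivial $\omega$-anomalous action on $A$ for every countable group $G$ and every $\omega\in Z^3(G,\T)$ if and only if $A\cong A\otimes\mathcal Q\otimes\OO_\infty$.
\end{enumerate}
\end{theorem}

All the actions in these theorems can be chosen so that $G\to\Out(A)$ is injective.

The constructions in \cite{VJ79,CJ21,EGP} trivialise $\omega$ on an extension of $G$ and take a twisted crossed product by the kernel. The kernel used there is abelian, and it contributes unwanted $K$-theory in general. To prove Theorem~\ref{thm:UHF}, we find an extension whose kernel is torsion-free, amenable, and acyclic once the primes in $\PP$ are inverted. The Baum--Connes conjecture and classification then identify the crossed product. The extension is built from Berrick's functorial embedding of an abelian group into the centre of an acyclic group (\cite{Be87}). Acyclic groups have also been used recently to control the $K$-theory of group C$^*$-algebras, by Curda, Hua and Slutsky (\cite{CHS}). For Theorem~\ref{thm:Oinfty}, we trivialise real cocycles in the central multipliers of a $G$-algebra with the $K$-theory of $\C$, and then pass to a Toeplitz--Pimsner algebra.

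\medskip

Theorem~\ref{thm:UHF} also has a formulation in terms of C$^*$-tensor categories. It extends \cite[Corollary E]{EGP} to countable groups and supplies its converse.

\begin{corollary}\label{cor:tensor}
Let $G$, $\omega$, $A$ and $\PP$ be as in Theorem~\ref{thm:UHF}. There is a C$^*$-tensor functor $\Hilb_\C(G,\omega)\to\Bim(A)$ if and only if $\Per(\omega)\subseteq\mu_\PP$. In that case there is a fully faithful one.
\end{corollary}

\subsection*{Structure of the paper}
Section~\ref{sec:prelims} collects the cohomological and $K$-theoretic results that we quote. Section~\ref{sec:actions} concerns anomalous actions and Izumi's invariant. The obstructions are derived in Section~\ref{sec:obstructions}. Section~\ref{sec:existence} contains the constructions and the proofs of Theorems \ref{thm:UHF}, \ref{thm:Oinfty} and \ref{thm:classifiable}. Corollary~\ref{cor:tensor} is proved in Section~\ref{sec:tensor}. Numbered references to \cite{EGP,Iz,Kit} follow the arXiv versions.

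\numberwithin{counter}{section}
\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}
Groups that act on C$^*$-algebras are countable and discrete. For a set of primes $\PP$, put $\Lambda_\PP=\z[1/p:p\in\PP]$. Then $K_0(\M_\PP)=\Lambda_\PP$ and $\mu_\PP=\exp(2\pi i\Lambda_\PP)$. The multiplier algebra of $A$ is $M(A)$. If $A$ is unital, $U^{(0)}(A)$ is the identity component of its unitary group $U(A)$. Traces are tracial states, and $\tau_*$ is the state on $K_0(A)$ induced by a trace $\tau$.

\subsection{Group cohomology}\label{sec:cohomology}
We follow \cite{Br82} and abbreviate $H_n(G,\z)$ to $H_n(G)$. A cochain is \emph{normalised} if it is trivial whenever one argument is the identity. Every class has a normalised representative. For a trivial module $Y$, there is a natural exact sequence
\begin{equation}\label{eq:UCT}
0\to\Ext(H_{n-1}(G),Y)\to H^n(G,Y)\to\Hom(H_n(G),Y)\to0.
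\end{equation}
We write $\omega_*:H_3(G)\to Y$ for the homomorphism induced by a 3-cocycle $\omega$. The groups $\T$ and $\mu_\PP$ are divisible. Hence $H^3(G,\mu_\PP)\to H^3(G,\T)$ is injective, and its image consists of the classes with $\Per(\omega)\subseteq\mu_\PP$. Also, $[\omega]\in H^3(G,\T)$ has finite order $r$ exactly when $\Per(\omega)$ is the group of $r$-th roots of unity.

We shall use the usual dimension shift in an explicit form. Let $G$ act on $\Map(G,Y)$ by $(g\cdot a)(x)=a(xg)$, and identify $Y$ with the constant functions. For $\omega\in Z^3(G,Y)$, the cocycle identity says that
\begin{equation}\label{eq:shift}
a_{g,h}(x)=\omega(x,g,h)\quad\text{defines }a\in C^2(G,\Map(G,Y))\text{ with }da=\omega.
\end{equation}

\subsection{Classifiable C*-algebras}\label{sec:classifiable}
Classifiable C$^*$-algebras are determined up to isomorphism by $K_0$, the class of the unit, $K_1$, the trace space, and the pairing of traces with $K_0$ (\cite{Ph00,GLN20,EGLN,TWW17,CETWW}; see \cite{CGSTW} for this formulation). In particular, a classifiable algebra $A$ satisfies $A\cong A\otimes\M_\PP$ whenever $K_0(A)$ and $K_1(A)$ are $\Lambda_\PP$-modules.

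A classifiable algebra without traces is purely infinite and absorbs $\OO_\infty$ (\cite{Ro02,Ro04}). In a purely infinite simple C$^*$-algebra, each element of $K_0$ is the class of a non-zero projection, which is unique up to Murray--von Neumann equivalence (\cite{Cu81}). For a classifiable algebra $A$, the natural maps $U(A)/U^{(0)}(A)\to K_1(A)$ and $\pi_1(U^{(0)}(A))\to K_0(A)$ are isomorphisms (\cite{Ji97}).

\subsection{Crossed products}
Amenable groups satisfy the strong Baum--Connes conjecture by the theorem of Higson and Kasparov (\cite{HK01}). We need two consequences.

\begin{theorem}[{\cite[Theorem 3.3]{PY}, \cite[Section 9]{MN06}}]\label{thm:BC}
Let a countable torsion-free amenable group $N$ act on a separable C$^*$-algebra $C$. There is a convergent spectral sequence
\[
E^2_{ij}=H_i(N,K_j(C))\Longrightarrow K_{i+j}(C\rtimes N).
\]
If $C$ satisfies the UCT, then so does $C\rtimes N$.
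\end{theorem}

\section{Anomalous actions and their invariants}\label{sec:actions}

\subsection{Anomalous actions}\label{sec:operations}

\begin{definition}[\cite{CJ21}]\label{def:action}
Let $\omega\in Z^3(G,\T)$. An \emph{$\omega$-anomalous action} $(\theta,u)$ on a C$^*$-algebra $A$ is a family of automorphisms $\theta_g$ of $A$ and unitaries $u_{g,h}\in M(A)$ such that, for all $g,h,k\in G$,
\begin{align}
\theta_{gh}&=\Ad(u_{g,h})\theta_g\theta_h,\label{eq:action1}\\
u_{g,hk}\theta_g(u_{h,k})&=\omega(g,h,k)\,u_{gh,k}u_{g,h}.\label{eq:action2}
\end{align}
\end{definition}

The unitaries in \cite{Iz} are the adjoints of these. This inverts the invariants and affects none of our statements.

Multiplying $u$ by a scalar 2-cochain changes $\omega$ by a coboundary, so existence depends only on $[\omega]$. The tensor product of an $\omega$-anomalous action and an $\omega'$-anomalous action is $\omega\omega'$-anomalous. Tensoring with the shift on $\bigotimes_G\Z\cong\Z$ makes $\theta_g$ outer for every $g\neq1$ (\cite[Proposition 4.5]{EGP}). This preserves $\omega$, $K$-triviality and the invariant $\tob$ defined below, which justifies the remark following Theorem~\ref{thm:classifiable}.

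The next lemma is the calculation in the proof of \cite[Lemma 3.4]{EGP}, which makes no use of a unit.

\begin{lemma}\label{lem:corner}
Let $(\theta,u)$ be an $\omega$-anomalous action on $A$ and let $p\in A$ be a projection. Suppose $v_g\in A$ satisfy $v_gv_g^*=p$ and $v_g^*v_g=\theta_g(p)$. Then
\[
\theta'_g=\Ad(v_g)\theta_g|_{pAp},\qquad u'_{g,h}=v_{gh}u_{g,h}\theta_g(v_h^*)v_g^*
\]
define an $\omega$-anomalous action on $pAp$.
\end{lemma}

Our actions on UHF algebras will come from the following theorem of Corey Jones, which adapts the construction in \cite{VJ79}.

\begin{theorem}[{\cite[Theorem 3.1]{CJ21}}]\label{thm:Jones}
Let $\omega\in Z^3(G,\T)$ be normalised. Let $\rho:\Gamma\to G$ be a surjective homomorphism with kernel $N$, and let $c\in C^2(\Gamma,\T)$ be a normalised cochain with $dc=\rho^*\omega$. For any action $\pi$ of $\Gamma$ on a C$^*$-algebra $C$, the reduced twisted crossed product $C\rtimes_{\pi,c}N$ carries an $\omega$-anomalous action of $G$.
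\end{theorem}

\subsection{Izumi's invariant}\label{sec:tob}
We recall the construction in \cite[Section 3]{Iz}. Let $A$ be classifiable and let $\widetilde U(A)$ be the universal covering group of $U^{(0)}(A)$. Define $K_0^\#(A)$ to be the preimage of $\T1_A$ in $\widetilde U(A)$. This is a central subgroup, generated by $\pi_1(U^{(0)}(A))=K_0(A)$ and the paths $s\mapsto e^{2\pi irs}1_A$ for $r\in\R$. Thus
\begin{equation}\label{eq:Ksharp}
K_0^\#(A)=(K_0(A)\oplus\R)\,/\,\z([1_A],-1),
\end{equation}
and the map to $\T$ sends $[y,r]$ to $e^{2\pi ir}$.

Let $(\theta,u)$ be an $\omega$-anomalous action that is trivial on $K_0(A)$ and has all $u_{g,h}\in U^{(0)}(A)$. Choose lifts $\tilde u_{g,h}\in\widetilde U(A)$ and put
\begin{equation}\label{eq:tob}
\tilde\omega(g,h,k)=\tilde u_{g,hk}\,\theta_g(\tilde u_{h,k})\,\tilde u_{g,h}^{-1}\,\tilde u_{gh,k}^{-1}\in K_0^\#(A).
\end{equation}
Relation \eqref{eq:action1} holds on $\widetilde U(A)$, so $\tilde\omega$ is the Eilenberg--MacLane cocycle of a homomorphism $G\to\Out(\widetilde U(A))$ (\cite[Section 7]{EM47}). It is therefore a 3-cocycle with values in the trivial module $K_0^\#(A)$, and it lifts $\omega$. Its class is $\tob(\theta,u)$. By \eqref{eq:tob}, the invariant of a tensor product of actions on $A$ and $A'$ is the sum of the images of the two invariants in $H^3(G,K_0^\#(A\otimes A'))$.

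Suppose $D$ is $\M_\PP\otimes\OO_\infty$, or $\M_\PP$ with $\PP\neq\emptyset$. Then $U(D)$ is connected and automorphisms act trivially on $K_0(D)=\Lambda_\PP$, so $\tob$ is defined for every anomalous action. There is an isomorphism
\begin{equation}\label{eq:split}
K_0^\#(D)\cong\mu_\PP\times\R,\qquad[y,r]\mapsto(e^{-2\pi iy},y+r),
\end{equation}
under which the map to $\T$ becomes $(\zeta,t)\mapsto\zeta e^{2\pi it}$.

\section{\texorpdfstring{C$^*$}{C*}-Obstructions}\label{sec:obstructions}

A trace $\tau$ on a unital C$^*$-algebra $A$ defines a homomorphism
\[
\widetilde\Delta_\tau:\widetilde U(A)\to\R,\qquad\widetilde\Delta_\tau(\gamma)=\frac1{2\pi i}\int_0^1\tau(\gamma'(s)\gamma(s)^{-1})\,ds,
\]
which is invariant under automorphisms that preserve $\tau$ (\cite{HS84}). On $K_0^\#(A)$ it is given by $[y,r]\mapsto\tau_*(y)+r$. The following lemma is the obstruction of \cite[Corollary 3.3]{EGP}, in the form given in \cite[Section 3.3]{Iz}.

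\begin{lemma}\label{lem:det}
Let $(\theta,u)$ be a $K$-trivial $\omega$-anomalous action on a classifiable algebra $A$, with all $u_{g,h}\in U^{(0)}(A)$. If $\tau$ is an invariant trace, then $\widetilde\Delta_\tau\circ\tilde\omega$ is a coboundary, and $\Per(\omega)\subseteq\exp(2\pi i\,\tau_*K_0(A))$.
\end{lemma}
\begin{proof}
By \eqref{eq:tob}, we have $\widetilde\Delta_\tau\circ\tilde\omega=d(\widetilde\Delta_\tau\circ\tilde u)$. So if $z\in H_3(G)$ and $\tilde\omega_*(z)=[y,r]$, then $r=-\tau_*(y)$. Since $\omega_*(z)=e^{2\pi ir}$, the result follows.
\end{proof}

Applying this in corners, as in \cite{EGP}, gives one direction of Theorem~\ref{thm:UHF}.

\begin{proposition}\label{prop:UHF-obstruction}
In the setting of Theorem~\ref{thm:UHF}, if $A$ carries an $\omega$-anomalous action, then $\Per(\omega)\subseteq\mu_\PP$.
\end{proposition}
\begin{proof}
Let $e^{2\pi it}$ be a period. By Lemma~\ref{lem:det}, $t$ is rational. Let $\ell\notin\PP$ be a prime, and let $\ell^k$ be the largest power of $\ell$ dividing $\mathfrak n$. Choose a projection $p\in A$ of trace $\ell^{-k}$. Projections in $A$ with equal traces are equivalent, so Lemma~\ref{lem:corner} gives an $\omega$-anomalous action on $pAp$. This is a UHF algebra whose supernatural number is prime to $\ell$. By Lemma~\ref{lem:det} again, the denominator of $t$ is prime to $\ell$. Hence $t\in\Lambda_\PP$.
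\end{proof}

When $K_1(A)\neq0$, these arguments can fail; see the examples in \cite[Section 4.4]{EGP}. For Theorem~\ref{thm:classifiable} we choose test groups for which $K_1(A)$ plays no role.

\begin{lemma}\label{lem:K1}
Suppose that a classifiable algebra $A$ carries a $K$-trivial $\omega$-anomalous action of $G$, and that $H^2(G,K_1(A))=0$. Then it carries one with all $u_{g,h}\in U^{(0)}(A)$.
\end{lemma}
\begin{proof}
By \eqref{eq:action2}, the classes $[u_{g,h}]\in K_1(A)$ form a 2-cocycle. Hence there are $v_g\in U(A)$ with $[u_{g,h}]=[v_g]+[v_h]-[v_{gh}]$. Apply Lemma~\ref{lem:corner} with $p=1_A$. The new unitaries have trivial $K_1$-class, so they lie in $U^{(0)}(A)$.
\end{proof}

\begin{proposition}\label{prop:divisible}
For each prime $\ell$, there are a countable group $G$ and $\omega\in Z^3(G,\T)$, with $[\omega]$ of order $\ell$, such that the following holds. If a classifiable algebra $A$ carries a $K$-trivial $\omega$-anomalous action, then multiplication by $\ell$ is bijective on $K_0(A)$ and $K_1(A)$.
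\end{proposition}
\begin{proof}
Every finite connected complex has the homology of a countable group (\cite{KT76,BDH80}). So there is a countable group $G$ with $H_1(G)=H_2(G)=0$ and $H_3(G)\cong\z/\ell$. Let $z$ generate $H_3(G)$ and choose $\omega$ with $\omega_*(z)=e^{2\pi i/\ell}$. By \eqref{eq:UCT}, $H^2(G,Y)=0$ for every trivial module $Y$.

Fix $j\in\z/2$. Let $E$ be a unital UCT Kirchberg algebra with $K_j(E)=\z/\ell$ and $K_{j+1}(E)=0$ (\cite{Ro02}), and put $B=A\otimes E$. Let $G$ act trivially on $E$. The K\"unneth theorem gives natural exact sequences
\begin{equation}\label{eq:Kunneth}
0\to K_{i+j}(A)\otimes\z/\ell\to K_i(B)\to\{x\in K_{i+j+1}(A):\ell x=0\}\to0.
\end{equation}
Automorphisms of $K_i(B)$ that act trivially on both outer terms form an abelian group. As $G$ is perfect, the action on $B$ is $K$-trivial.

Let $x\in K_0(B)$. Since $B$ is purely infinite, $x=[p]$ for a non-zero projection $p$, and $\theta_g(p)$ is equivalent to $p$ for every $g$. Lemmas \ref{lem:corner} and \ref{lem:K1} give a $K$-trivial $\omega$-anomalous action on $pBp$ for which $\tilde\omega$ is defined. As $\tilde\omega$ lifts $\omega$, we can write $\tilde\omega_*(z)=[y,1/\ell]$ with $y\in K_0(pBp)=K_0(B)$. By \eqref{eq:Ksharp},
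\[
0=\tilde\omega_*(\ell z)=[\ell y,1]=[\ell y+x,0],
\]
so $x=-\ell y$. Thus $K_0(B)$ is $\ell$-divisible. It is also annihilated by $\ell^2$, by \eqref{eq:Kunneth}, so it is zero. Hence $\ell$ acts surjectively on $K_j(A)$ and injectively on $K_{j+1}(A)$. This holds for both values of $j$.
\end{proof}

\begin{proposition}\label{prop:finite}
Let $A$ be a classifiable algebra that has a trace, and suppose that $K_1(A)$ is a rational vector space. There are a countable group $G$ and $\omega\in Z^3(G,\T)$ such that $A$ carries no $K$-trivial $\omega$-anomalous action.
\end{proposition}
\begin{proof}
Let $V\subseteq SL_3(\z)$ be the group of diagonal matrices and let $G=\z^3\rtimes V$. This group is amenable. Its rational homology is the $V$-invariant part of the exterior algebra of $\Q^3$, so $H_2(G,\Q)=0$ and $H_3(G,\Q)=\Q$. By \eqref{eq:UCT}, $H^2(G,K_1(A))=0$.

Fix a trace $\tau$. The group $\tau_*K_0(A)$ is countable and $H_3(G)$ has an element of infinite order. So we may choose $\omega$ with a period outside $\exp(2\pi i\,\tau_*K_0(A))$. Suppose there is a $K$-trivial $\omega$-anomalous action. By Lemma~\ref{lem:K1}, we may assume that $u_{g,h}\in U^{(0)}(A)$. The group $G$ acts affinely on the non-empty compact convex set of traces $\tau'$ with $\tau'_*=\tau_*$, and by amenability it fixes one of them. This contradicts Lemma~\ref{lem:det}.
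\end{proof}

\section{\texorpdfstring{C$^*$}{C*}-Existence}\label{sec:existence}

\subsection{Acyclic groups with prescribed central subgroups}
Let $I$ be the set of non-negative rational numbers. For $F\subseteq I$, let $\z[F]$ be the free abelian group with basis $(e_s)_{s\in F}$. When $F$ is finite, let $U_F$ be the group of automorphisms $T$ of $\z[I]$ that fix $e_t$ for $t\notin F$ and satisfy
\[
Te_t-e_t\in\z[\{s\in F:s<t\}]\qquad(t\in F).
\]
The union $U=\bigcup_FU_F$ is a McLain group (\cite{McL54}). It is torsion-free and it fixes $e_0$. For an abelian group $M$, put
\[
\B(M)=(M\otimes\z[I])\rtimes U.
\]
This is the directed union of the solvable groups $\B_F=(M\otimes\z[F])\rtimes U_F$, so it is amenable. The subgroup $M\otimes e_0$ is central.

The following result is essentially due to Berrick (\cite{Be87}). We include a proof, which uses the doubling argument of Mather (\cite{Ma71}).

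\begin{proposition}\label{prop:acyclic}
For every abelian group $M$ and every $n\geq1$, we have $H_n(\B(M))=0$.
\end{proposition}
\begin{proof}
It suffices to prove this with coefficients in a prime field $k$, which we omit from the notation. Write $\B=\B(M)$. For a group $L$, call $y\in H_n(L)$ \emph{primitive} if the diagonal map sends it to $y\otimes1+1\otimes y\in H_n(L\times L)$. Homomorphisms preserve primitive classes. If $\phi,\psi:L\to\B$ have commuting images, then their pointwise product $\phi\cdot\psi$ factors through the diagonal. So for primitive $y$,
\begin{equation}\label{eq:primitive}
(\phi\cdot\psi)_*y=\phi_*y+\psi_*y.
\end{equation}

Consider a subgroup $L\subseteq\B$ of one of two kinds: either $L=\B_F$, or $L=U_{F\cup\{t\}}$ with $t>\max F$. In both cases $L=(M'\otimes\z[F])\rtimes U_F$. In the first case $M'=M$. In the second case $M'=\z$, and the translation part of $T$ is $Te_t-e_t$. Let $\iota:L\to\B$ be the inclusion and let $q:L\to U_F\subseteq L$ be the projection. We claim that
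\begin{equation}\label{eq:swindle}
\iota_*y=\iota_*q_*y\quad\text{for all primitive }y\in H_n(L).
\end{equation}

For each $s\in F$, choose $s'\in I$ with $s'>s$ that is smaller than every element of $F$ exceeding $s$, and smaller than $t$ in the second case. Put $F'=\{s':s\in F\}$. The group $(M'\otimes\z[F\cup F'])\rtimes U_{F\cup F'}$ is a subgroup of $\B$ of the same kind as $L$. Let $\psi$ be the embedding of $L$ into it that replaces each index $s$ by $s'$. The images of $\iota$ and $\psi$ commute. With respect to $\z[F]\oplus\z[F']$,
\[
(\iota\cdot\psi)(v,T)=((v,v),T\oplus T),\qquad(\iota q\cdot\psi)(v,T)=((0,v),T\oplus T).
\]
Define $w\in U_{F\cup F'}$ by $we_s=e_s$ and $we_{s'}=e_{s'}-e_s$. It commutes with $T\oplus T$ and sends $(v,v)$ to $(0,v)$. Hence $\iota\cdot\psi$ and $\iota q\cdot\psi$ are conjugate, and they induce the same map on homology. Now \eqref{eq:swindle} follows from \eqref{eq:primitive}.

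Assume inductively that $H_i(\B)=0$ for $0<i<n$. Any class in $H_n(\B)$ is the image of some $y\in H_n(\B_F)$. By the K\"unneth formula, the failure of $y$ to be primitive is an element of $\bigoplus_{0<i<n}H_i(\B_F)\otimes H_{n-i}(\B_F)$. This element vanishes in the limit over $F$, so after enlarging $F$ we may assume that $y$ is primitive. By \eqref{eq:swindle}, its image in $H_n(\B)$ comes from a primitive class of $U_F$. Each further application of \eqref{eq:swindle} removes the largest element of $F$. After finitely many steps, the class comes from the trivial group, so it is zero.
\end{proof}

\subsection{Acyclic extensions}
Let $H$ be a countable group, $M$ a countable $\z H$-module and $M_0\subseteq M$ a submodule. Let $b\in Z^2(H,M/M_0)$ be normalised. The group $H\times U$ acts on
\[
V=(M\otimes\z[I])/(M_0\otimes e_0).
\]
Since $U$ fixes $e_0$, the formula
\begin{equation}\label{eq:extension}
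(v,h,T)(v',h',T')=\big(v+(h,T)v'+b(h,h')\otimes e_0,\ hh',\ TT'\big)
\end{equation}
defines a group structure on $V\times H\times U$. Denote this countable group by $H^+$. The projection $H^+\to H$ is surjective, with kernel $\B(M)/(M_0\otimes e_0)$.

We apply this construction twice: first to trivialise the cocycle, and then to remove torsion.

\begin{theorem}\label{thm:extension}
Let $G$ be a countable group and let $\omega\in Z^3(G,\mu_\PP)$ be normalised. There are a countably infinite torsion-free group $\Gamma$, a surjection $\rho:\Gamma\to G$ and a normalised cochain $c\in C^2(\Gamma,\mu_\PP)$ such that
\begin{enumerate}[\upshape(i)]
\item $dc=\rho^*\omega$;
\item $N=\ker\rho$ is amenable;
\item $H_n(N,\Lambda_\PP)=0$ for all $n\geq1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $\mu_\PP$ additively, and let $a$ be the normalised cochain in \eqref{eq:shift}. Let $M$ be the submodule of $\Map(G,\mu_\PP)$ generated by the functions $a_{g,h}$ and the constants $M_0=\mu_\PP$. It is countable. As $da=\omega$ is constant, the image $b$ of $a$ in $C^2(G,M/M_0)$ is a cocycle. Let $\rho_1:\Gamma_1=G^+\to G$ be the resulting extension.

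The group $\Gamma_1$ acts on $M\otimes\z[I]$ through $G\times U$. Choose $f:\Gamma_1\to M\otimes\z[I]$ such that $f(1)=0$ and $f(v,g,T)$ lifts $v$. By \eqref{eq:extension}, $df$ is congruent to $-\rho_1^*a\otimes e_0$ modulo $M_0\otimes e_0$. Therefore
\[
c_1=\rho_1^*a\otimes e_0+df
\]
is a normalised cochain with values in $M_0\otimes e_0\cong\mu_\PP$, and $dc_1=\rho_1^*\omega$.

The kernel of $\rho_1$ is the amenable group $N_1=\B(M)/\mu_\PP$. Now $\mu_\PP$ is a directed union of finite groups whose orders are invertible in $\Lambda_\PP$, so $H_n(\mu_\PP,\Lambda_\PP)=0$ for $n\geq1$. The Lyndon--Hochschild--Serre spectral sequence and Proposition~\ref{prop:acyclic} give
\begin{equation}\label{eq:N1}
H_n(N_1,\Lambda_\PP)\cong H_n(\B(M),\Lambda_\PP)=0\qquad(n\geq1).
\end{equation}

Next, write $\Gamma_1=\Phi/R$ with $\Phi$ a countable free group. The group $\Phi/[R,R]$ is torsion-free (\cite{Hi55}). Indeed, suppose $x^m\in[R,R]$ with $m\geq1$, and let $\Phi_x$ be the free group generated by $x$ and $R$. Its abelianisation is torsion-free, so $x\in[\Phi_x,\Phi_x]$. As $\Phi_x/R$ is cyclic, $x\in R$. Finally $R^{\mathrm{ab}}=R/[R,R]$ is torsion-free, so $x\in[R,R]$.

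Let $\Gamma=\Gamma_1^+$ be defined by the module $R^{\mathrm{ab}}$, the zero submodule, and a normalised cocycle of the extension $\Phi/[R,R]\to\Gamma_1$. An element of finite order in $\Gamma$ has trivial $U$-coordinate. The subgroup of elements with trivial $U$-coordinate maps onto $\Phi/[R,R]$, with torsion-free kernel $R^{\mathrm{ab}}\otimes\z[I\setminus\{0\}]$. Hence $\Gamma$ is torsion-free. It is infinite because it maps onto $U$.

Let $\rho$ be the composite $\Gamma\to\Gamma_1\to G$, and let $c$ be the pullback of $c_1$. Then (i) holds, and there is an exact sequence
\[
1\to\B(R^{\mathrm{ab}})\to N\to N_1\to1.
\]
This gives (ii). Since $\B(R^{\mathrm{ab}})$ is acyclic, $N$ and $N_1$ have the same homology with coefficients in $\Lambda_\PP$. So (iii) follows from \eqref{eq:N1}.
\end{proof}

\subsection{Anomalous actions on UHF algebras}

\begin{proposition}\label{prop:crossed}
Let $\PP\neq\emptyset$ and let $\Gamma$, $N$ and $c$ be as in Theorem~\ref{thm:extension}. Let $\pi$ be the shift action of $\Gamma$ on $C=\bigotimes_\Gamma\M_\PP$, and put $B=C\rtimes_{\pi,c}N$. Then $B\otimes\M_\PP\cong\M_m\otimes\M_\PP$ for some $m\geq1$.
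\end{proposition}
\begin{proof}
Let $v_n$, for $n\in N$, be the canonical unitaries in $B$. Composing the trace of $C$ with the canonical conditional expectation gives a faithful trace $\tau$ on $B$. We first show that $\tau(x)1$ lies in the closed convex hull of the unitary orbit of $x$, for every $x\in B$.

By density, we may assume that $x=\sum_nx_nv_n$ is a finite sum, and that all the $x_n$ lie in a unital full matrix subalgebra $C_1\subseteq C$ supported on finitely many tensor factors. Choose a unital copy of $\M_q$ in one of the other factors; here $q$ can be arbitrarily large. Averaging over $U(\M_q)$ fixes $x_1$, while for $n\neq1$,
\[
\int wx_nv_nw^*\,dw=x_n\Big(\int w\,\pi_n(w)^*\,dw\Big)v_n.
\]
The unitaries $w$ and $\pi_n(w)$ lie in different tensor factors. The last integral is therefore $1/q$ times the flip unitary of $\M_q\otimes\M_q$. So the average of $x$ is within $q^{-1}\sum_n\|x_n\|$ of $x_1$. A further average over $U(C_1)$ sends $x_1$ to $\tau(x)1$, which proves the assertion. It follows that $\tau$ is the only trace on $B$. As $\tau$ is faithful, it also follows that $B$ is simple.

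By the stabilisation trick of \cite{PR89}, $B\otimes\K\cong(C\otimes\K)\rtimes N$, where $N$ acts by the tensor product of $\pi$ and an action on the compact operators. This action is trivial on $K_0(C)=\Lambda_\PP$, and $K_1(C)=0$. Since $N$ is amenable, $B$ is nuclear. By Theorem~\ref{thm:BC}, $B$ satisfies the UCT. By Theorem~\ref{thm:extension}(iii), the spectral sequence in Theorem~\ref{thm:BC} is concentrated in the column $i=0$. Hence $K_0(B)\cong\Lambda_\PP$ and $K_1(B)=0$.

Thus $B\otimes\M_\PP$ is classifiable, has a unique trace, and has $K$-groups $\Lambda_\PP$ and $0$. The trace induces a homomorphism $\Lambda_\PP\to\R$ whose image contains $1$. Such a homomorphism is injective, with image $\frac1m\Lambda_\PP$ for some $m\geq1$. So $B\otimes\M_\PP$ has the same invariant as $\M_m\otimes\M_\PP$, and the two algebras are isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:UHF}]
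Necessity is Proposition~\ref{prop:UHF-obstruction}. Suppose that $\Per(\omega)\subseteq\mu_\PP$. By Section~\ref{sec:cohomology}, we may assume that $\omega$ is normalised and takes values in $\mu_\PP$. If $\PP=\emptyset$, the trivial action will do. Otherwise, Theorems \ref{thm:extension} and \ref{thm:Jones} give an $\omega$-anomalous action on the algebra $B$ of Proposition~\ref{prop:crossed}. Tensoring with the trivial action on $\M_\PP$ gives one on $\M_m\otimes\M_\PP$. By Lemma~\ref{lem:corner}, it passes to the corner $\M_\PP$. Finally, we tensor with the trivial action on $A$ and use $A\otimes\M_\PP\cong A$.
\end{proof}

\subsection{Anomalous actions on \texorpdfstring{$\OO_\infty$}{O-infinity}}
By Lemma~\ref{lem:det}, real classes do not in general occur in the presence of an invariant trace, so a different construction is required. We begin with a non-unital algebra. It is modelled on the algebra that Kasparov and Skandalis associate with a simplicial complex (\cite{KS91}), taken here for the infinite join of copies of $G$, and it plays the role of the source of the Dirac morphism of \cite{MN06}.

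\begin{proposition}\label{prop:proper}
Let $G$ be a countable group. There are a separable nuclear C$^*$-algebra $P$ satisfying the UCT, an action $\alpha$ of $G$ on $P$, and a homomorphism $W$ from $\Map(G,\R)$ to the central unitaries of $M(P)$ such that
\begin{enumerate}[\upshape(i)]
\item $K_0(P)\cong\z$, $K_1(P)=0$, and $\alpha$ is trivial on $K_0(P)$;
\item $\alpha_g(W(a))=W(g\cdot a)$ for all $g$ and $a$;
\item $W(r)=e^{2\pi ir}1$ for every constant function $r$;
\item $s\mapsto W(sa)$ is strictly continuous for every $a$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $G$ act on $\mathcal H=\C\oplus\ell^2(G)$ by the sum of the trivial and right regular representations. Write $\K$ for the compact operators on $\mathcal H$, and $e$ for the projection onto $\C$. We regard functions on $G$ as diagonal operators that vanish on $\C$, so that $c_0(G)\subseteq\K$. Put
\[
J=\{f\in C_0((0,2],\K):f(t)\in c_0(G)\text{ for }t\geq1\},\quad J_0=\{f\in J:f(2)=0\}.
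\]
Let $S=C_0(0,1)$, with the trivial action. The map $j:S\to J_0$ given by $j(f)=fe$ is equivariant. It is a $KK$-equivalence, because $J_0$ is an extension of the contractible algebra $C_0([1,2),c_0(G))$ by $S\otimes\K$. As a map into $J$, it is null-homotopic, forgetting the action. Indeed, after rotating $e$ to a rank one projection in $c_0(G)$, it factors through $C_0(0,2]$.

The identification of the 3-sphere with $SU(2)$ gives a unitary that generates $K_1(C_0(\R^3))$. By functional calculus we get a $^*$-homomorphism $\beta:S\to S\otimes\M_2\otimes S\otimes S$, which is a $KK$-equivalence. For $n\geq1$, put
\[
C_n=S\otimes\M_2^{\otimes n},\qquad\mathcal J_n=C_n\otimes J^{\otimes2n},\qquad\mathcal I_n=C_n\otimes J_0^{\otimes2n},
\]
with $G$ acting diagonally, and trivially on $C_n$. Define equivariant maps
\[
\phi_n:\mathcal J_n\xrightarrow{\ \beta\ }C_{n+1}\otimes J^{\otimes2n}\otimes S\otimes S\xrightarrow{\ \id\otimes j\otimes j\ }\mathcal J_{n+1},
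\]
where $\beta$ is applied to the factor $S$ of $C_n$ and the factors are then reordered. Each $\phi_n$ is null-homotopic, and it restricts to a $KK$-equivalence $\mathcal I_n\to\mathcal I_{n+1}$. Let $\mathcal J$ and $\mathcal I$ be the inductive limits, and put $P=\mathcal J/\mathcal I$.

The algebra $P$ is an inductive limit of separable type I algebras, so it is nuclear and satisfies the UCT. We have $K_*(\mathcal J)=0$. The equivariant map $\id\otimes j^{\otimes2n}$ identifies $K_*(\mathcal I_n)$ with $K_*(S^{\otimes(2n+1)})$. So $K_0(\mathcal I)=0$ and $K_1(\mathcal I)\cong\z$, with trivial action. The six-term sequence now gives (i).

By a partition of unity argument, $\mathcal J_n$ consists of those functions $f\in C_0((0,2]^{2n},C_n\otimes\K^{\otimes2n})$ whose value at each $t$ has its $k$-th leg in $c_0(G)$ whenever $t_k\geq1$. The ideal $\mathcal I_n$ consists of those that vanish whenever some $t_k=2$. For $a\in\Map(G,\R)$, put
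\[
\lambda_k(t)=\frac{(t_k-1)_+}{\max\{1,\sum_l(t_l-1)_+\}},\qquad W_n(a)(t)=1\otimes\bigotimes_{k=1}^{2n}\exp(2\pi i\lambda_k(t)a).
\]
The unitary $W_n(sa)(t)$ depends strictly continuously on $(s,t)$. Its $k$-th leg is diagonal, and is the identity unless $t_k>1$. Hence $W_n(a)$ is a central multiplier of $\mathcal J_n$, and $W_n$ is a homomorphism satisfying (ii) and (iv).

A function in the image of $\phi_n$ vanishes unless the last two coordinates of $t$ are less than $1$. At such points the last two weights vanish and the others are unchanged. Therefore $W_{n+1}(a)\phi_n(f)=\phi_n(W_n(a)f)$. So the $W_n(a)$ define a central multiplier $W(a)$ of $P$, and (ii) and (iv) hold.

Finally, let $r$ be constant and $f\in\mathcal J_n$. Since $\exp(2\pi i\lambda_k(t)r)$ acts as a scalar on $c_0(G)$, we have $W_n(r)(t)f(t)=e^{2\pi ir\sum_k\lambda_k(t)}f(t)$. If some $t_k=2$, then $\sum_k\lambda_k(t)=1$. Thus $W_n(r)f-e^{2\pi ir}f\in\mathcal I_n$, which proves (iii).
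\end{proof}

We now make the algebra simple, using Kumjian's construction (\cite{Ku04}). Equivariant versions appear in \cite{Me21,Kit}. We give the details because we need continuity in a parameter.

\begin{proposition}\label{prop:family}
Let $\eta\in Z^3(G,\R)$. There are $e^{2\pi is\eta}$-anomalous actions $(\theta^s,u^s)$ of $G$ on $\OO_\infty$, for $s\in[0,1]$, such that $s\mapsto\theta^s_g(x)$ and $s\mapsto u^s_{g,h}$ are norm continuous for all $g$, $h$ and $x$.
\end{proposition}
\begin{proof}
Take $P$, $\alpha$ and $W$ from Proposition~\ref{prop:proper}. Let $a_{g,h}(x)=\eta(x,g,h)$ and $u^s_{g,h}=W(sa_{g,h})$. These multipliers are central, so \eqref{eq:shift} shows that $(\alpha,u^s)$ is an $e^{2\pi is\eta}$-anomalous action on $P$.

Let $\sigma$ be a faithful non-degenerate representation of $P$, of infinite multiplicity, on a separable Hilbert space $L$. Let $\E=\bigoplus_{x\in G}\E_x$, where $\E_x$ is the Hilbert $P$-module $L\otimes P$, with $b\in P$ acting on the left by $\sigma(\alpha_x^{-1}(b))\otimes1$. Let $\mathcal T$ be the Toeplitz--Pimsner algebra of $\E$. It is separable and nuclear (\cite[Theorem 4.6.25]{BO08}). The inclusion $P\subseteq\mathcal T$ is non-degenerate, and it is a $KK$-equivalence (\cite[Theorem 4.4]{Pi97}). No non-zero element of $P$ acts compactly on $\E$. Moreover, $\langle\E,b\,\E\rangle$ spans a dense subspace of $P$ for every $b\neq0$. These two properties imply that $\mathcal T$ is simple (\cite[Theorem 1.6(1)]{Kit}).

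Let $V_g$ be the bijection of $\E$ that acts as $1\otimes\alpha_g:\E_x\to\E_{gx}$ on each summand. Then $V_gV_h=V_{gh}$, and $V_g$ intertwines both module actions and the inner product via $\alpha_g$. As the $u^s_{g,x}$ are central, this intertwining property is shared by the map
\[
V^s_g(\zeta)=(u^s_{g,x})^*\,V_g(\zeta)\,u^s_{g,x}\qquad(\zeta\in\E_x).
\]
By universality, $\alpha_g$ and $V_g^s$ define an automorphism $\theta^s_g$ of $\mathcal T$, which is point-norm continuous in $s$. Let $\zeta\in\E_x$, and put $y=u^s_{g,hx}\alpha_g(u^s_{h,x})$. By \eqref{eq:action2}, $y$ is a scalar multiple of $u^s_{gh,x}u^s_{g,h}$. Hence
\[
V^s_gV^s_h(\zeta)=y^*\,V_{gh}(\zeta)\,y=(u^s_{g,h})^*\,V^s_{gh}(\zeta)\,u^s_{g,h}.
\]
So \eqref{eq:action1} holds on the generators of $\mathcal T$. Relation \eqref{eq:action2} holds in $M(P)\subseteq M(\mathcal T)$. Therefore $(\theta^s,u^s)$ is an $e^{2\pi is\eta}$-anomalous action on $\mathcal T$, and it is trivial on $K_0(\mathcal T)\cong\z$.

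Extend these actions trivially to the UCT Kirchberg algebra $B=\mathcal T\otimes\OO_\infty$. Let $p\in B$ be a projection whose class generates $K_0(B)$. Then $pBp\cong\OO_\infty$ by classification. For each $g$, the projections $\theta^s_g(p)$ form a norm continuous path, and they are equivalent to $p$. Hence there is a norm continuous path $v^s_g$ in $B$ with $v^s_g(v^s_g)^*=p$ and $(v^s_g)^*v^s_g=\theta^s_g(p)$. Now apply Lemma~\ref{lem:corner}. The resulting unitaries in $pBp$ are norm continuous in $s$, because $u^s_{g,h}$ is strictly continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Oinfty}]
First let $\PP=\emptyset$, so that $K_0^\#(\OO_\infty)=\R$. Given $\eta\in Z^3(G,\R)$, take the family in Proposition~\ref{prop:family}. Choose lifts $\tilde u^s_{g,h}$ that are continuous in $s$. The cocycles $\tilde\omega^s$ defined by \eqref{eq:tob} then depend continuously on $s$, and $\tilde\omega^s-s\eta$ is integer valued. Hence $\tilde\omega^1=\tilde\omega^0+\eta$.

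Regard $(\theta^0,u^0)$ as an anomalous action on the complex conjugate algebra $\overline{\OO_\infty}\cong\OO_\infty$. Conjugating the scalars replaces $\tilde\omega^0$ by $-\tilde\omega^0$. The tensor product of this action with $(\theta^1,u^1)$ is an anomalous action on $\OO_\infty\otimes\OO_\infty\cong\OO_\infty$ with invariant $[\eta]$.

Now let $\PP\neq\emptyset$. By \eqref{eq:split}, a class in $H^3(G,K_0^\#(D))$ is a pair $([\xi],[\eta])$ with $\xi\in Z^3(G,\mu_\PP)$ and $\eta\in Z^3(G,\R)$. Theorem~\ref{thm:UHF} gives a $\xi$-anomalous action on $\M_\PP$. By Lemma~\ref{lem:det}, the real component of its invariant vanishes. The other component is $[\xi]$, since $H^3(G,\mu_\PP)\to H^3(G,\T)$ is injective. Tensoring with an action on $\OO_\infty$ with invariant $[\eta]$ realises the given pair. (This reduction is \cite[Corollary 3.11]{Iz}.)

The second assertion of the theorem follows from the first, because $[\omega]$ is the image of $\tob$ under $(\zeta,t)\mapsto\zeta e^{2\pi it}$.
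\end{proof}

\subsection{Anomalous actions on classifiable algebras}

\begin{proof}[Proof of Theorem~\ref{thm:classifiable}]
Automorphisms of a strongly self-absorbing algebra $D$ are approximately inner (\cite{TW07}). So if $A\cong A\otimes D$, an $\omega$-anomalous action on $D$ gives a $K$-trivial one on $A$.

(i) If $A\cong A\otimes\M_{n^\infty}$, the actions exist by Theorem~\ref{thm:UHF}. Conversely, suppose that they exist. By Proposition~\ref{prop:divisible}, every prime dividing $n$ acts bijectively on $K_*(A)$. By classification, $A\cong A\otimes\M_{n^\infty}$.

(ii) Let $\PP$ be the set of all primes. The surjection $\mu_\PP\times\R\to\T$ has kernel isomorphic to $\Q$, so it splits. By Theorem~\ref{thm:Oinfty}, every class is therefore realised on $\mathcal Q\otimes\OO_\infty$, and hence on any $A$ that absorbs this algebra. Conversely, suppose that every class is realised on $A$ by a $K$-trivial action. By Proposition~\ref{prop:divisible}, the $K$-groups of $A$ are rational vector spaces, so $A\cong A\otimes\mathcal Q$. By Proposition~\ref{prop:finite}, $A$ has no trace, so $A\cong A\otimes\OO_\infty$.
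\end{proof}

\section{\texorpdfstring{C$^*$}{C*}-Tensor categories}\label{sec:tensor}

We use the conventions of \cite[Section 5]{EGP}. Thus $\Hilb_\C(G,\omega)$ is the category of finite-dimensional $G$-graded Hilbert spaces with associator $\omega$, and $\C_g$ is its simple object of degree $g$. The category of Hilbert $A$-bimodules is $\Bim(A)$, and $A_\theta$ is the bimodule associated with $\theta\in\Aut(A)$.

Let $A$ be unital and simple. By \cite[Proposition 5.6]{EGP}, an $\bar\omega$-anomalous action gives a C$^*$-tensor functor $\Hilb_\C(G,\omega)\to\Bim(A)$, which is fully faithful if $\theta_g$ is outer for all $g\neq1$. Conversely, a C$^*$-tensor functor that sends each $\C_g$ to a bimodule of the form $A_\theta$ gives an $\bar\omega$-anomalous action. When $G$ is infinite, a functor into the bimodules of a UHF algebra may scale the trace, and then it is not of this form. We show that the scaling can be cancelled.

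\begin{proof}[Proof of Corollary~\ref{cor:tensor}]
Note that $\Per(\bar\omega)=\Per(\omega)$. If this group lies in $\mu_\PP$, then Theorem~\ref{thm:UHF} and Section~\ref{sec:operations} give a fully faithful functor.

Conversely, let $F:\Hilb_\C(G,\omega)\to\Bim(A)$ be a C$^*$-tensor functor. Each $F(\C_g)$ is invertible, so it induces an order automorphism of $K_0(A)\subseteq\Q$. This is multiplication by a positive unit of $\Lambda_\PP$, say by $\prod_{p\in\PP}p^{n_p(g)}$. Each $n_p:G\to\z$ is a homomorphism, and for fixed $g$ only finitely many $n_p(g)$ are non-zero.

For $p\in\PP$, choose an automorphism of $\M_{p^\infty}\otimes\K$ that multiplies $K_0$ by $p^{-1}$. Its powers form an action of $\z$. By Morita equivalence, we get a C$^*$-tensor functor $Y_p:\Hilb_\C(\z)\to\Bim(\M_{p^\infty})$, which we may take to be strictly unital. Put
\[
F'(\C_g)=F(\C_g)\otimes_\C\bigotimes_{p\in\PP}Y_p(\C_{n_p(g)}).
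\]
In this exterior tensor product, all but finitely many factors are trivial bimodules. With the product tensorators, $F'$ defines a C$^*$-tensor functor from $\Hilb_\C(G,\omega)$ to the bimodules over $A\otimes\M_\PP\cong A$.

Each $F'(\C_g)$ is invertible and acts trivially on $K_0(A)$. As a right module, it is therefore finitely generated and projective with class $[1_A]$. By cancellation, it is isomorphic to $A$ as a right Hilbert module. Its left action is then given by an automorphism, so it has the form $A_\theta$. Hence $A$ carries an $\bar\omega$-anomalous action, and $\Per(\omega)\subseteq\mu_\PP$ by Theorem~\ref{thm:UHF}.
\end{proof}

\end{document}
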